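\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,enumitem,hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\Cstar}{\mathrm{C}^*}
\newcommand{\OCA}{\mathrm{OCA}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\M}{\mathcal M}
\newcommand{\Pow}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theoremi}{Theorem}
\newtheorem{corollaryi}[theoremi]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{question}{Question}

\title[A short proof of corona rigidity]{Forcing Axioms and $\Cstar$-algebras: a short proof of corona rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under Forcing Axioms, the corona of a separable $\Cstar$-algebra has only definable automorphisms. We give a short, self-contained proof of this theorem of Vignati. Assuming $\OCA_\infty$ and $\MA_{\aleph_1}$, we show that every isomorphism between coronas of separable $\Cstar$-algebras has an $F_{\sigma\delta}$ graph in the strict topology. The proof uses neither the noncommutative $\OCA$ lifting theorem nor a stratification of the corona.
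\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the effect of set theoretical axioms on the automorphisms of a corona algebra $\M(A)/A$. The subject grew out of two examples.
\begin{enumerate}[label=(\roman*)]
\item The Calkin algebra has outer automorphisms under the Continuum Hypothesis $\CH$ (\cite{PW}), and none under the Open Coloring Axiom $\OCA$ (\cite{F.Calkin}).
\item The space $\beta\NN\setminus\NN$ has nontrivial homeomorphisms under $\CH$ (\cite{Rudin}). Consistently it has none (\cite{Shelah}), and this follows from $\OCA$ and Martin's Axiom (\cite{Vel}).
\end{enumerate}
Let $A$ and $B$ be separable, and write $\pi$ for both quotient maps. An isomorphism $\Lambda\colon\M(A)/A\to\M(B)/B$ is \emph{trivial} if its graph
\[
\Gamma=\{(x,y)\in\M(A)_{\le1}\times\M(B)_{\le1}\mid\Lambda(\pi(x))=\pi(y)\}
\]
is Borel in the strict topology. Coskey and Farah conjectured in \cite{CF} that Forcing Axioms make all automorphisms trivial. The main rigidity theorem of Vignati's thesis \cite[Theorem 5.3.2]{V.Thesis} confirms this, from $\OCA_\infty$ and $\MA_{\aleph_1}$, when $A$ is nuclear and has an increasing approximate identity of projections. We prove it from the same axioms, without these two assumptions on $A$.

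\begin{theoremi}\label{thm:main}
Assume $\OCA_\infty$ and $\MA_{\aleph_1}$. Let $A$ and $B$ be separable $\Cstar$-algebras. Then every isomorphism $\M(A)/A\to\M(B)/B$ is trivial. In fact its graph is $F_{\sigma\delta}$.
\end{theoremi}

The two axioms are jointly consistent relative to $\ZFC$ (see \cite[Chapter 2]{V.Thesis}). On the other hand, $\CH$ gives nontrivial automorphisms for every nonzero separable stable algebra (\cite{CF}). We therefore recover the independence result announced in the introduction of \cite{V.Thesis}.

\begin{corollaryi}
If $A$ is nonzero and separable, the existence of a nontrivial automorphism of the corona of $A\otimes\mathcal K(H)$ is independent from $\ZFC$.
\end{corollaryi}

Triviality in the generality of Theorem~\ref{thm:main} is due to Vignati (\cite{V.Rig}); our contribution is the proof. The earlier results are the following.

\medskip
\begin{center}
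\begin{tabular}{|l|c|}\hline
Separable algebras covered & Reference\\\hline\hline
nuclear, approximate identity of projections & \cite{V.Thesis}\\\hline
metric approximation property, approximate identity of projections & \cite{MV}\\\hline
all & \cite{V.Rig}\\\hline
\end{tabular}
\end{center}
\medskip

These proofs, the only ones known to us, have three stages. The first is the noncommutative $\OCA$ lifting theorem (\cite[\S\S5.1--5.2]{V.Thesis}, \cite{MV}). It finds lifts of a map on a reduced product of finite-dimensional spaces over many subsets of $\NN$, and uniformizes them into one asymptotically additive lift on a ccc/Fin ideal. The second stratifies the corona by such reduced products. The third uniformizes the lifts obtained for the different strata.

We replace the lifting theorem with a much weaker statement, Theorem~\ref{thm:local}, which concerns a single subsequence and only the positive contractions of an abelian subalgebra. It yields finite \emph{rules} of the form ``if $x$ is close to $a$ on one window, then the image of $x$ is close to $b$ on another''. There are only countably many rules, and they apply to arbitrary multipliers. One uniformization then selects a set of rules which defines $\Gamma$. No stratification, approximation property or ccc/Fin ideal is needed. We do not reprove the lifting theorem itself, which has other applications.

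Several ingredients are borrowed. The coloring along branches of a tree in Lemma~\ref{lem:sigma} goes back to Veli\v{c}kovi\'c \cite{Vel}. That lemma and Lemma~\ref{lem:analytic} are shortened forms of steps in \cite{Vel,F.AQ,F.Calkin,V.Thesis}. The use of many disjoint witnesses to obtain a ccc poset, in Lemma~\ref{lem:cover}, follows \cite[\S3]{F.AQ} and \cite[\S5.2]{V.Thesis}. The maximality argument in Lemma~\ref{lem:two} is ``Biba's trick'' from \cite{DFV}, see also \cite{F.Biba}. The closest relative of our conflicts between rules is a coloring of De Bondt and Vignati \cite{DV} for coordinate respecting maps between reduced products. What we add is the uniformization of rules, with respect to the $\sigma$-ideal of \S\ref{ss:uniform}, and the observation that Theorem~\ref{thm:local} is all it requires.

\subsection*{Structure of the paper}
Section~\ref{s:prel} fixes notation and lists the textbook results we use. Section~\ref{s:statements} states the localization theorem and derives it from two lemmas, which are proved in Section~\ref{s:proofs}. Section~\ref{s:cons} proves Theorem~\ref{thm:main}, and Section~\ref{s:questions} contains two questions.

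\section{Preliminaries and Notation}\label{s:prel}

\subsection{Set Theory}

For distinct sequences $z,z'$, let $\Delta(z,z')$ be the first coordinate at which they differ. The axiom $\OCA_\infty$ says that if $X$ is separable metrizable and $\mathcal K^0\supseteq\mathcal K^1\supseteq\cdots$ are open subsets of $[X]^2$, then one of the following holds:
\begin{enumerate}
\item $X=\bigcup_nX_n$, where $[X_n]^2\cap\mathcal K^n=\emptyset$ for all $n$;
\item there are an uncountable $Z\subseteq2^\NN$ and a continuous injection $z\mapsto p_z$ of $Z$ into $X$ with $\{p_z,p_{z'}\}\in\mathcal K^{\Delta(z,z')}$ for all $z\neq z'$.
\end{enumerate}
$\OCA$ is the case of a constant sequence. The two axioms are equivalent by \cite{Moore}. $\MA_{\aleph_1}$ says that any $\aleph_1$ dense subsets of a ccc poset are met by one filter.

We use the following facts about Polish spaces $X$ and $Y$. Analytic sets have the Baire property. If $N\subseteq X\times Y$ is analytic, then:
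\begin{itemize}
\item $\{x\mid N_x\text{ is nonmeager}\}$ is analytic (Novikov, \cite[29.22]{Kechris});
\item if all sections $N_x$ are nonempty, then $N$ contains the graph of a function $X\to Y$ whose restriction to some comeager set is continuous (Jankov--von Neumann, \cite[18.1, 21.6, 8.38]{Kechris}).
\end{itemize}

Let $D\subseteq\NN$ be infinite. A \emph{cube} in $\Pow(D)$ is a set $\{T\cup S\mid S\subseteq E\}$, where $E\subseteq D$ is infinite and $T\subseteq D\setminus E$.

\begin{lemma}\label{lem:cubes}
\begin{enumerate}
\item A nonmeager subset of $\Pow(D)$ with the Baire property contains a cube. In particular, a set meeting every cube is nonmeager.
\item If $\Pow(D)=\bigcup_kY_k$, then there are $k$ and a cube all of whose subcubes meet $Y_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set contains $V\cap\bigcap_iU_i$, with $V$ basic open and each $U_i$ dense open. Start by fixing the coordinates that define $V$. At step $i$, leave the next coordinate free. Then fix finitely many further coordinates so as to guarantee membership in $U_i$, whatever values the finitely many free coordinates take.

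(2) Otherwise there is a decreasing sequence of cubes, the $k$-th of which misses $Y_k$. By compactness their intersection is nonempty, which is absurd.
\end{proof}

\subsection{$\Cstar$-algebras}

From now on $A$, $B$ and $\Lambda$ are fixed as in Theorem~\ref{thm:main}. We may assume that $A$ and $B$ are nonunital, since otherwise both coronas are zero. The balls $\M(A)_{\le1}$ and $\M(B)_{\le 1}$ carry the strict topology, in which they are Polish (see \cite[\S13.1]{F.Book}). On bounded sets, multiplication is strictly continuous and the norm is strictly lower semicontinuous. Contractions lift to contractions, so every $x\in\M(A)_{\le1}$ has some $y$ with $(x,y)\in\Gamma$.

An \emph{interval} is a nonempty finite interval of $\NN$. We write $I_n\to\infty$ if $\min I_n\to\infty$. For $I=[m,n]$ let $I^+=[m-1,n+1]\cap\NN$. A family of intervals $I_n$ is \emph{separated} if the intervals $I_n^+$ are pairwise disjoint.

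Represent $A$ faithfully and nondegenerately on a Hilbert space, and fix a strictly positive $h\in A$ of norm $1$. For $S\subseteq\NN$, let $P_S$ be the spectral projection of $h$ for $\bigcup_{n\in S}(2^{-n-1},2^{-n}]$. Since $hA$ is dense in $A$, we have $P_\NN=1$ and
\begin{equation}\label{eq:tail}
\norm{P_{[m,\infty)}a}+\norm{aP_{[m,\infty)}}\to0\qquad(a\in A).
\end{equation}
For each interval $I$, continuous functional calculus gives $u_I\in\Cstar(h)\subseteq A$ with $P_I\le u_I\le P_{I^+}$. Put
\[
\norm{x}_I=\norm{P_IxP_I}\qquad(x\in\M(A)).
\]
This seminorm increases with $I$. It is strictly continuous, because $\norm x_I\le\norm{xu_I}$, and it satisfies $\norm{x-u_Ixu_I}_I=0$. We make the same choices, with the same notation, for $B$.

\begin{lemma}\label{lem:windows}
\begin{enumerate}
\item $\norm{\pi(x)}=\limsup_{\min I\to\infty}\norm x_I$ for all $x\in\M(A)$. In particular, membership in $A$ is a Borel condition on bounded sets.
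\item If $(I_n)$ is separated and $x_n\in\M(A)_{\le1}$, then $\sum_nu_{I_n}$ and $x=\sum_nu_{I_n}x_nu_{I_n}$ converge strictly to contractions, and $\norm{x-x_n}_{I_n}=0$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inequality $\ge$ follows from \eqref{eq:tail}. Conversely, with $u=u_{[0,m]}$,
\[
\norm{\pi(x)}\le\norm{(1-u)x(1-u)}\le\norm{P_{[m,\infty)}xP_{[m,\infty)}}=\sup_{\min I\ge m}\norm x_I.
\]
(2) The terms lie in the mutually orthogonal corners determined by the $P_{I_n^+}$. So the partial sums are contractions, and they are strictly Cauchy by \eqref{eq:tail}. Compressing by $P_{I_n}$ gives the last assertion.
\end{proof}

\section{A localization Theorem I: statements}\label{s:statements}

\begin{theorem}\label{thm:local}
Assume $\OCA$, and let $J_n\to\infty$ be intervals. There are an infinite $L\subseteq\NN$ and separated intervals $(I_n)_{n\in L}$ such that, for all $x\in\M(A)$ and $y\in\M(B)$ with $\Lambda(\pi(x))=\pi(y)$,
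\[
\limsup_{n\in L}\big(\norm y_{J_n}-\norm x_{I_n}\big)\le0.
\]
\end{theorem}

Passing to a subsequence, assume that $(J_n^+)$ is separated. For $S\subseteq\NN$ define elements of $\M(B)$ by
\[
v_S=\sum_{n\in S}u_{J_n},\qquad w_S=\sum_{n\in S}u_{J_n^+},
\]
so that $w_Tv_S=v_Sw_T=v_{S\cap T}$. Let $\Phi(S)=\Lambda^{-1}(\pi(v_S))$. The map $\Phi$ is finitely additive and vanishes on finite sets. Choose self-adjoint contractions $f_S,e_S\in\M(A)$ lifting $\Phi(S)$ and $\Lambda^{-1}(\pi(w_S))$ respectively. Then
\begin{equation}\label{eq:restrict}
\pi(e_T)\Phi(S)=\Phi(S)\pi(e_T)=\Phi(S\cap T).
\end{equation}

\begin{defin}
Let $D\subseteq\NN$ be infinite and $\e>0$.
\begin{itemize}
\item A \emph{$\sigma$-$\e$-approximation on $D$} is a sequence of closed sets $R_k\subseteq\Pow(D)\times\M(A)_{\le1}$ with two properties. For each $S\subseteq D$, some lift $x$ of $\Phi(S)$ has $(S,x)\in\bigcup_kR_k$; and $\norm{x-x'}\le\e$ whenever $(S,x)$ and $(S,x')$ lie in the same $R_k$.
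\item An \emph{$\e$-approximation on $D$} is an analytic $R\subseteq\Pow(D)\times\M(A)_{\le1}$ such that, for $S\subseteq D$ and $x\in\M(A)_{\le1}$,
\[
\pi(x)=\Phi(S)\ \Longrightarrow\ (S,x)\in R\ \Longrightarrow\ \norm{\pi(x)-\Phi(S)}\le\e.
\]
\end{itemize}
\end{defin}

The proofs of the next two lemmas are postponed to Section~\ref{s:proofs}.

\begin{lemma}\label{lem:sigma}
Assume $\OCA$. For every $\e>0$, every infinite $D$ has an infinite subset on which there is a $\sigma$-$2\e$-approximation.
\end{lemma}

\begin{lemma}\label{lem:analytic}
If there is a $\sigma$-$\e$-approximation on $D$, then there is an $\e$-approximation on some infinite subset of $D$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The two lemmas give infinite sets $D_1\supseteq D_2\supseteq\cdots$ and a $1/j$-approximation $R^j$ on each $D_j$. Let $D$ be infinite with every $D\setminus D_j$ finite. For $S\subseteq D$ and a contraction $x$,
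\[
\pi(x)=\Phi(S)\iff\forall j\ \,(S\cap D_j,x)\in R^j,
\]
so this relation is analytic. By the Jankov--von Neumann theorem and Lemma~\ref{lem:cubes}(1), $\Phi$ has a continuous lift $\Theta$ on some cube $\{T\cup S\mid S\subseteq E\}$. Then $G(S)=\Theta(T\cup S)-\Theta(T)$ is a bounded, strictly continuous lift of $\Phi$ on $\Pow(E)$, and $G(\emptyset)=0$.

We recursively choose $n_0<n_1<\cdots$ in $E$ and intervals $K_{n_i}$ such that the intervals $I_{n_i}=K_{n_i}^+$ are separated and
\begin{equation}\label{eq:incr}
\norm{(1-P_{K_{n_i}})\big(G(\sigma\cup\{n_i\})-G(\sigma)\big)}\le2^{-i}\qquad(\sigma\subseteq\{n_0,\dots,n_{i-1}\}).
\end{equation}
At step $i$, first fix a left endpoint $m$ far enough to the right of the previous intervals. For each of the finitely many $\sigma$, the increment $G(\sigma\cup\{n\})-G(\sigma)$ tends strictly to $0$ as $n\to\infty$. So for a large $n_i$, its product with $P_{[0,m)}$ has norm at most $2^{-i-1}$. The increments belong to $A$, so \eqref{eq:tail} now provides the right endpoint. Let $L=\{n_i\mid i\in\NN\}$.

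For $S\subseteq L$ put $g_S=\sum_{n\in S}u_{K_n}$. By continuity, $G(S)$ is the strict sum of the increments obtained by adding the elements of $S$ one at a time. For $n\in S$ we have $(1-g_S)P_{K_n}=0$. Hence, by \eqref{eq:incr}, $(1-g_S)G(S)$ is the sum of a norm convergent series in $A$. As $\Phi(S)$ is self-adjoint,
\begin{equation}\label{eq:support}
\Phi(S)=\pi(g_S)\Phi(S)=\Phi(S)\pi(g_S).
\end{equation}

Suppose that the conclusion fails for $x$ and $y$. Then there are reals $s<s'$ and an infinite $S\subseteq L$ with $\norm x_{I_n}\le s$ and $\norm y_{J_n}\ge s'$ for all $n\in S$. Since $u_{K_m}x$ and $xu_{K_m}$ belong to $A$, by \eqref{eq:tail} we can thin out $S$ so that
\[
\sum_{m\neq n\text{ in }S}\norm{u_{K_m}xu_{K_n}}<\infty.
\]
Then $g_Sxg_S$ agrees modulo $A$ with $\sum_{n\in S}u_{K_n}xu_{K_n}$, whose norm is at most $s$. Also $\norm{v_Syv_S}_{J_n}=\norm y_{J_n}$ for $n\in S$. By Lemma~\ref{lem:windows}(1) and \eqref{eq:support},
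\[
s'\le\norm{\pi(v_Syv_S)}=\norm{\Phi(S)\pi(x)\Phi(S)}\le\norm{\pi(g_Sxg_S)}\le s,
\]
a contradiction.
\end{proof}

\section{A localization Theorem II: proofs}\label{s:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:sigma}]
Identify $D$ with the tree $\NN^{<\NN}$. For $z\in\NN^\NN$ let $\hat z=\{z\rs m\mid m\in\NN\}$ and $e_z=e_{\hat z}$. Let $X$ be the set of pairs $(z,S)$ with $S\subseteq\hat z$, topologized by the embedding
\[
(z,S)\mapsto(z,S,e_z,f_S)\in\NN^\NN\times\Pow(D)\times\M(A)_{\le1}\times\M(A)_{\le1}.
\]
Put $\{(z,S),(z',S')\}\in\mathcal K$ if
\[
z\neq z',\qquad S\cap\hat z'=S'\cap\hat z,\qquad\text{and}\qquad\norm{e_z(f_S-f_{S'})e_{z'}}>\e.
\]
This is symmetric, by taking adjoints. It is open because, for $z\ne z'$, the set $\hat z\cap\hat z'$ is finite and locally constant.

Suppose that $Y\subseteq X$ is uncountable and $[Y]^2\subseteq\mathcal K$. Let $U$ be the union of the second coordinates of the elements of $Y$. For $(z,S)\in Y$ we have $U\cap\hat z=S$, so $\alpha=e_z(f_S-f_U)$ belongs to $A$ by \eqref{eq:restrict}. Note that $\alpha e_z=e_z\alpha^*$. If $\alpha'$ is associated in the same way to $(z',S')\in Y$, then
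\begin{align*}
e_z(f_S-f_{S'})e_{z'}&=\alpha e_{z'}-e_z\alpha'^*\\
&=(\alpha-\alpha')e_{z'}+(\alpha'e_{z'}-\alpha e_z)+e_z(\alpha-\alpha')^*.
\end{align*}
As $A$ is separable, two distinct elements of $Y$ have $\norm{\alpha-\alpha'}<\e/3$ and $\norm{\alpha e_z-\alpha'e_{z'}}<\e/3$, a contradiction. By $\OCA$, therefore, $X=\bigcup_kX_k$ with $[X_k]^2\cap\mathcal K=\emptyset$.

Fix a countable base $(O_j)$ of $\M(A)_{\le1}$. We build $z\in\NN^\NN$ recursively. Given $z\rs n$, let $\tau_n=\{z\rs m\mid m\le n\}$. For all $j,k\le n$ and $\sigma\subseteq\tau_n$ choose, if there is one, a point $(z',S')\in X_k$ with
\[
z'\rs n=z\rs n,\qquad S'\cap\tau_n=\sigma,\qquad e_{z'}\in O_j.
\]
Let $z(n)$ differ from $z'(n)$ for each of these finitely many points. Each of them then satisfies $\hat z\cap\hat z'=\tau_n$.

Write $e=e_z$, and let $R_k$ be the closure of $\{(S,ef_Se)\mid(z,S)\in X_k\}$. We show that $(R_k)$ is a $\sigma$-$2\e$-approximation on $\hat z$. The first property holds because $ef_Se$ lifts $\Phi(S)$ whenever $S\subseteq\hat z$.

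For the second, let $(S,x)$ and $(S,x')$ be the limits of $(S_i,ef_{S_i}e)$ and $(T_i,ef_{T_i}e)$, where $(z,S_i),(z,T_i)\in X_k$. Fix $a\in A_{\le1}$ and $\delta>0$. Take $j$ such that $e\in O_j$ and $\norm{(e-c)a}<\delta$ for all $c\in O_j$, and take $n\ge j,k$. For large $i$, both $S_i$ and $T_i$ meet $\tau_n$ in $\sigma=S\cap\tau_n$. The point $(z,S_i)$ is then a candidate for $j,k,\sigma$ at stage $n$, so some $(z',S')\in X_k$ was chosen there. Paired with $(z,S_i)$ or with $(z,T_i)$, it satisfies the first two conditions defining $\mathcal K$, and hence fails the third. Thus $\norm{e(f_{S_i}-f_{T_i})e_{z'}}\le2\e$, and so
\[
\norm{e(f_{S_i}-f_{T_i})ea}\le2\e+2\delta.
\]
In the limit, $\norm{(x-x')a}\le2\e+2\delta$. Since $a$ and $\delta$ were arbitrary, $\norm{x-x'}\le2\e$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:analytic}]
Let $(R_k)$ be the $\sigma$-$\e$-approximation, and let $Y_k$ be the set of $S\subseteq D$ such that $(S,x)\in R_k$ for some lift $x$ of $\Phi(S)$. By Lemma~\ref{lem:cubes}(2) there are $k$ and a cube all of whose subcubes meet $Y_k$. Write this cube as $\{T\cup S\cup W\mid S\subseteq E,\ W\subseteq E'\}$, with $T,E,E'$ disjoint and $E,E'$ infinite. For every $S\subseteq E$, the set
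\[
Y(S)=\{W\subseteq E'\mid T\cup S\cup W\in Y_k\}
\]
meets every cube in $\Pow(E')$. For $S\subseteq E$ and $x\in\M(A)_{\le1}$ let
\[
N(S,x)=\{W\subseteq E'\mid\exists x'\ \big((T\cup S\cup W,x')\in R_k\text{ and }e_Ex'-x\in A\big)\}.
\]
These are the sections of an analytic set. By Novikov's theorem, the set $R=\{(S,x)\mid N(S,x)\text{ is nonmeager}\}$ is analytic. We check that it is an $\e$-approximation on $E$.

If $\pi(x)=\Phi(S)$, then $Y(S)\subseteq N(S,x)$ by \eqref{eq:restrict}, so $(S,x)\in R$ by Lemma~\ref{lem:cubes}(1). Conversely, if $(S,x)\in R$, then $N(S,x)$ contains a cube, and hence some $W\in Y(S)$. Let $x'$ witness $W\in N(S,x)$, and let $x''$ be a lift of $\Phi(T\cup S\cup W)$ with $(T\cup S\cup W,x'')\in R_k$. Then
\[
\norm{\pi(x)-\Phi(S)}=\norm{\pi(e_E(x'-x''))}\le\e.\qedhere
\]
\end{proof}

\section{Consequences of the localization theorem}\label{s:cons}

Assume $\OCA_\infty$ and $\MA_{\aleph_1}$. Fix $\e>0$ and countable norm dense sets $A_0\subseteq A_{\le1}$ and $B_0\subseteq B_{\le1}$. We will find an $F_\sigma$ set which contains $\Gamma$ and approximates it within $24\e$.

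\subsection{Rules}

\begin{defin}
A \emph{rule} is a quadruple $t=(I,a,J,b)$, where $I,J$ are intervals, $a\in A_0$ and $b\in B_0$. Its \emph{target} is $J$ and its \emph{level} is $\min(I\cup J)$.
\begin{itemize}
\item The rule \emph{applies} to $x\in\M(A)_{\le1}$ if $\norm{x-a}_I<\e$.
\item A pair $(x,y)$ \emph{breaks} the rule if it applies to $x$ and $\norm{y-b}_J>4\e$.
\item A set of rules is \emph{sound} if its members have distinct targets and every $(x,y)\in\Gamma$ breaks only finitely many of them.
\end{itemize}
A \emph{request} is a pair $(x,(J_n))$, where $x\in\M(A)_{\le1}$ and $J_n\to\infty$. A set of rules \emph{answers} the request if it contains rules of arbitrarily high level which apply to $x$ and whose targets are among the $J_n$.
\end{defin}

The next lemma is our only use of Theorem~\ref{thm:local}.

\begin{lemma}\label{lem:answer}
Any countably many requests are answered by a single sound set.
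\end{lemma}

\begin{proof}
List the requests as $(x^j,(J^j_m)_m)$, for $j\in\NN$. Choose pairwise disjoint intervals $J_n$ such that $J_n$ contains a term of $(J^j_m)_m$ for each $j\le n$. Let $L$ and $(I_n)_{n\in L}$ be given by Theorem~\ref{thm:local}. Choose $j(n)\le n$, for $n\in L$, so that every value is taken infinitely often, and let $J_n'\subseteq J_n$ be a term of $(J^{j(n)}_m)_m$. Put
\[
x=\sum_{n\in L}u_{I_n}x^{j(n)}u_{I_n},
\]
and take $y$ with $(x,y)\in\Gamma$. Pick $a_n\in A_0$ and $b_n\in B_0$ with $\norm{x-a_n}_{I_n}<\e$ and $\norm{y-b_n}_{J_n}<\e$. The rule $t_n=(I_n,a_n,J_n',b_n)$ applies to $x^{j(n)}$ by Lemma~\ref{lem:windows}(2). So $\{t_n\mid n\in L\}$ answers all the requests, and its targets are distinct.

Let $(x',y')\in\Gamma$. By Theorem~\ref{thm:local}, applied to $x'-x$ and $y'-y$, all but finitely many $n\in L$ satisfy $\norm{y'-y}_{J_n}\le\norm{x'-x}_{I_n}+\e$. For such an $n$, if $t_n$ applies to $x'$, then $\norm{x'-x}_{I_n}<2\e$ and hence $\norm{y'-b_n}_{J_n'}<4\e$. So $(x',y')$ breaks only finitely many of the $t_n$.
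\end{proof}

\subsection{Uniformization}\label{ss:uniform}

Two rules $t=(I,a,J,b)$ and $t'=(I',a',J,b')$ with the same target form a \emph{conflict} if some contraction has both rules applying to it and $\norm{b-b'}_J>8\e$. The \emph{span} of the conflict is $K^+$, where $K$ is the smallest interval containing $I\cup I'$. The conflict is \emph{between} two sets of rules if $t$ is in one and $t'$ is in the other. Note that a sound set never contains both rules of a conflict.

Let $\mathcal X$ be the collection of all sound sets. There are countably many rules, so $\mathcal X$ is a subspace of a Cantor space.

\begin{lemma}\label{lem:cover}
We can write $\mathcal X=\bigcup_n\mathcal X_n$ so that between distinct members of $\mathcal X_n$ there do not exist $n$ conflicts with pairwise disjoint spans contained in $[n,\infty)$.
\end{lemma}

\begin{proof}
Let $\mathcal K^n\subseteq[\mathcal X]^2$ be the set of pairs between which there exist $n$ such conflicts. These sets are open and decreasing. If the lemma fails, then $\OCA_\infty$ gives an uncountable $Z\subseteq2^\NN$ and sound sets $M_z$ with $\{M_z,M_{z'}\}\in\mathcal K^{\Delta(z,z')}$ for $z\ne z'$ in $Z$.

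Let $\mathbb P$ consist of the pairs $(F,\mathcal E)$ such that
\begin{itemize}
\item $F\subseteq Z$ is finite, and $\mathcal E$ is a finite set of conflicts with pairwise disjoint spans;
\item for all distinct $z,z'\in F$, the set $\mathcal E$ contains a conflict between $M_z$ and $M_{z'}$.
\end{itemize}
Order $\mathbb P$ by reverse inclusion in both coordinates.

We claim that $\mathbb P$ is ccc. Given uncountably many conditions, we may assume that they share $\mathcal E$ and $r=|F|$. Fix $m\ge r$ above all the spans in $\mathcal E$. Two of the conditions have first coordinates $\{z_1,\dots,z_r\}$ and $\{z_1',\dots,z_r'\}$ such that, for each $i$, we have $z_i\rs m=z_i'\rs m$, and $M_{z_i}$ and $M_{z_i'}$ contain the same rules from $\bigcup\mathcal E$. For $i\ne j$, then, $\mathcal E$ already contains a conflict between $M_{z_i}$ and $M_{z_j'}$.

For each $i$ with $z_i\ne z_i'$, there is a family of $r$ conflicts between $M_{z_i}$ and $M_{z_i'}$ with pairwise disjoint spans in $[m,\infty)$. We can select one conflict from each of these at most $r$ families so that the selected spans are disjoint. Indeed, select a span with the least right endpoint among all the families. Any span meeting it contains that endpoint, so it meets at most one span in each other family. Discard those, and repeat with the remaining families. Adding the selected conflicts to $\mathcal E$ gives a common extension of the two conditions, and the claim is proved.

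Take $\aleph_1$ distinct conditions $p_\xi=(\{z_\xi\},\emptyset)$. Since maximal antichains are countable, there is $q$ all of whose extensions are compatible with uncountably many $p_\xi$. By $\MA_{\aleph_1}$, applied below $q$, some filter contains uncountably many $p_\xi$. Taking unions over this filter, we get an uncountable $Z'\subseteq Z$ and a set $\mathcal E^*$ of conflicts with pairwise disjoint spans, which contains a conflict between $M_z$ and $M_{z'}$ for all $z\ne z'$ in $Z'$.

For each conflict in $\mathcal E^*$, with span $K^+$ as above, choose a contraction $c$ to which both of its rules apply. Let $x$ be the sum of the elements $u_Kcu_K$, and take $y$ with $(x,y)\in\Gamma$. By Lemma~\ref{lem:windows}(2), both rules of every conflict in $\mathcal E^*$ apply to $x$. By the triangle inequality, $(x,y)$ breaks at least one of the two.

On the other hand, $(x,y)$ breaks only a finite subset of each $M_z$. There are countably many finite sets of rules, so this subset is the same for two distinct $z,z'\in Z'$. Take a conflict in $\mathcal E^*$ between $M_z$ and $M_{z'}$. Its broken rule belongs to both sets, so one of them contains both rules of the conflict. This is a contradiction.
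\end{proof}

Call $\mathcal U\subseteq\mathcal X$ \emph{large} if any countably many requests are answered by a single member of $\mathcal U$, and \emph{small} otherwise. A countable union of small sets is small, as one sees by pooling the requests which witness their smallness. By Lemma~\ref{lem:answer}, $\mathcal X$ is large. Call a set $C$ of rules \emph{complete} if every request is answered by some sound subset of $C$.

\begin{lemma}\label{lem:two}
There are complete sets $C$ and $C'$ with no conflict between them.
\end{lemma}

\begin{proof}
Fix $n$ such that $\mathcal X_n$ is large. Consider the finite sequences of conflicts $(t_i,t_i')_{i<r}$, with pairwise disjoint spans in $[n,\infty)$, for which both
\[
\mathcal U=\{M\in\mathcal X_n\mid\forall i<r\ (t_i\in M)\}\quad\text{and}\quad\mathcal U'=\{M\in\mathcal X_n\mid\forall i<r\ (t_i'\in M)\}
\]
are large. The empty sequence qualifies. If $r\ge1$, then members of $\mathcal U$ are distinct from members of $\mathcal U'$, so $r<n$ by Lemma~\ref{lem:cover}. Hence we can fix such a sequence of maximal length. Let $\ell\ge n$ lie above all of its spans.

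Let $C$ be the set of rules $t$ of level greater than $\ell$ for which $\{M\in\mathcal U\mid t\in M\}$ is large. Define $C'$ in the same way from $\mathcal U'$. A conflict between $C$ and $C'$ would extend our sequence, so there is none.

The members of $\mathcal U$ which contain a rule of level greater than $\ell$ outside $C$ form a countable union of small sets. The other members of $\mathcal U$ therefore form a large set, and any given request is answered by one of them. Its rules of level greater than $\ell$ form a sound subset of $C$ which answers the request. So $C$ is complete, and likewise $C'$.
\end{proof}

\subsection{Trivial automorphisms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C$ and $C'$ be as in Lemma~\ref{lem:two}. Let $\Gamma_\e$ be the set of pairs of contractions $(x,y)$ such that every $(I,a,J,b)\in C$ of sufficiently high level satisfies
\[
\norm{x-a}_I\ge\e\quad\text{or}\quad\norm{y-b}_J\le12\e.
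\]
Each rule imposes a closed condition, so $\Gamma_\e$ is $F_\sigma$.

We first show that $\Gamma\subseteq\Gamma_\e$. Suppose that $(x,y)\in\Gamma\setminus\Gamma_\e$. Then there are rules $t_n=(I_n,a_n,J_n,b_n)\in C$, with levels tending to infinity, which apply to $x$ and have $\norm{y-b_n}_{J_n}>12\e$. Some sound subset of $C'$ answers $(x,(J_n))$. It contains infinitely many rules which apply to $x$ and have target among the $J_n$, so one of these, say $t'=(I',a',J_n,b')$, is not broken by $(x,y)$. Then $\norm{y-b'}_{J_n}\le4\e$, and so $\norm{b_n-b'}_{J_n}>8\e$. Thus $t_n$ and $t'$ form a conflict between $C$ and $C'$, a contradiction.

Next suppose that $(x,y)$ and $(x,y')$ both belong to $\Gamma_\e$. By Lemma~\ref{lem:windows}(1), choose $J_n\to\infty$ with $\norm{y-y'}_{J_n}\to\norm{\pi(y-y')}$. Since $C$ answers $(x,(J_n))$, we have $\norm{y-y'}_{J_n}\le24\e$ for infinitely many $n$. Hence $\norm{\pi(y-y')}\le24\e$. Choosing $y'$ with $(x,y')\in\Gamma$, we get
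\[
(x,y)\in\Gamma_\e\ \Longrightarrow\ \norm{\pi(y)-\Lambda(\pi(x))}\le24\e.
\]
Therefore $\Gamma=\bigcap_{m\ge1}\Gamma_{1/m}$, which is $F_{\sigma\delta}$.
\end{proof}

\section{Some open questions}\label{s:questions}

Martin's Axiom was used only once, to make the spans disjoint in Lemma~\ref{lem:cover}. It is known to be unnecessary for the Calkin algebra (\cite{F.Calkin}) and for $\Pow(\NN)/\mathrm{Fin}$ (\cite{DFV}). We do not know the answer in general.

\begin{question}
Does the conclusion of Theorem~\ref{thm:main} follow from $\OCA$ alone?
\end{question}

The proof of Theorem~\ref{thm:local} uses $\Lambda^{-1}$, and so says nothing about embeddings.

\begin{question}
Can the nonembedding theorems of \cite{V.Thesis,V.Rig} be proved by uniformizing rules, without the lifting theorem?
\end{question}

\end{document}
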